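\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark} \rm}{\end{remark}}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\gl}{\mathfrak{gl}(n)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CS}{{\cal S}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\pf{\noindent{\bf Proof.} }
\def\endpf{\begin{flushright}$QED$\end{flushright}}

\begin{document}
\begin{center}
{\Large \bf On the existence and the geometric origin of\\ \smallskip
bi-Hamiltonian structures for Calogero-Moser systems}
\end{center}
\begin{center}
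Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which repulsive Calogero-Moser systems, associated with arbitrary root systems, are bi-Hamiltonian on their phase space. The rational and hyperbolic systems always are. The trigonometric system is bi-Hamiltonian if and only if the root system is not $E_6$, $E_7$ or $E_8$, and the elliptic one if and only if the rank is one. In the rational, hyperbolic and trigonometric cases the structures are obtained by two projections from a single Poisson hierarchy on $T^*\mathfrak{gl}(n,\RR)$.
\end{abstract}

\section{Introduction}

The many-body problems with potentials $1/x^2$ and $1/\sin^2x$ were introduced in quantum mechanics by Calogero and Sutherland, and their classical versions were integrated by Moser \cite{Moser}. They belong to a family of integrable systems, labelled by a root system and by a potential which can be rational, hyperbolic, trigonometric or elliptic \cite{OP}.

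The bi-Hamiltonian theory of this family has mostly been confined to the rational system of type $A$. Its second Poisson bracket is due to Magri and Marsico \cite{MM}. Bartocci, Falqui, Mencattini, Ortenzi and Pedroni \cite{BFMOP} derived this bracket, in the attractive case, from a Poisson pair on $T^*\gl$, and proposed to extend the construction to the trigonometric potential and to other root systems. Related brackets, explicit formulas for three particles and a noncommutative version can be found in \cite{AAJ,AR,BT}. Feh\'er \cite{F1,F2,F3} obtained bi-Hamiltonian structures for Sutherland models with additional spin variables. For the trigonometric and elliptic systems themselves, the existence problem is recorded as open in \cite{FM}.

In this paper we solve the existence problem for all root systems, all four potentials and all positive couplings (Theorem \ref{main}). The rational and hyperbolic systems are always bi-Hamiltonian, the trigonometric ones are bi-Hamiltonian except in type $E$, and the elliptic ones are not as soon as the rank is at least two. We also extend the double projection of \cite{BFMOP} to every rational, hyperbolic or trigonometric system which is bi-Hamiltonian (Theorem \ref{origin}).

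The first two potentials are easily treated by scattering theory. For the trigonometric one we need global action-angle variables, singular fibres included. They were found by Ruijsenaars \cite{R3} in type $A$ and by Feh\'er and G\"orbe \cite{FG} in type $BC$; here they are constructed for every root system. Our negative results start from the observation of Brouzet \cite{Brouzet} and Fernandes \cite{Fernandes} that a recursion operator constrains the Hamiltonian as a function of the actions (see also \cite{Bog,BB}). We show that the elliptic systems violate this constraint. The trigonometric systems of type $E$ satisfy it, and are obstructed instead by their singular fibres.

The results are stated in Section 2. Section 3 deals with the first projection, Section 4 with action-angle variables, and Section 5 with the second projection. The obstructions are proved in Sections 6 and 7. The 2-particle trigonometric system is worked out in Section 8, and Section 9 lists what remains open.

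\section{Bi-Hamiltonian structures and Calogero-Moser systems}

Let $V$ be a Euclidean space of dimension $n$ and $R\subset V$ an irreducible crystallographic root system of rank $r$, possibly non-reduced. We assume that either $R$ spans $V$, or $R=A_{n-1}$ and $V=\RR^n$ (the {\em $n$-particle case}). We write $\alpha(x)=\la\alpha,x\ra$, and we denote by $W$ the Weyl group, by $C$ the open Weyl chamber, and by $\CA=\{x\mid 0<\alpha(x)<2\pi\ \mbox{for all }\alpha>0\}$ the alcove. Given $W$-invariant couplings $g_\alpha>0$, the Hamiltonian is
\begin{equation}
\label{ham}
H=\frac12|p|^2+\sum_{\alpha>0}g_\alpha\,v(\alpha(x))\ ,\qquad
v(t)=\frac1{t^2},\quad \frac1{4\sinh^2(t/2)},\quad \frac1{4\sin^2(t/2)},\quad \wp(t)\ ,
\end{equation}
where $\wp$ has periods $2\pi$ and $2\pi i\tau$, with $\tau>0$. The phase space is $M=T^*C$ for the first two potentials and $M=T^*\CA$ for the last two. In the $n$-particle case $\CA$ is taken modulo $2\pi(1,\dots,1)$, so that the particles move on a circle. The canonical form is $\omega=\la dx\wedge dp\ra$, its Poisson tensor is $P_0$, and $X_FG=\{G,F\}_0$ with $\{x_i,p_j\}_0=\delta_{ij}$.

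If $P$ is a Poisson tensor compatible with $P_0$, then the recursion operator $N=PP_0^{-1}$ has zero Nijenhuis torsion, the 2-form $\omega(N\cdot,\cdot)$ is closed, and the functions $\tr N^j$ are in involution. By a {\em bi-Hamiltonian structure} for $H$ we mean a $C^\infty$ Poisson tensor $P$, compatible with $P_0$ and preserved by the flow of $H$, such that $\tr N,\dots,\tr N^n$ are independent on a dense open set.

\begin{theorem}
\label{main}
For all positive couplings, the following holds.
\begin{itemize}
\item[(a)] The rational and hyperbolic systems have a bi-Hamiltonian structure on $M$ for every $R$.
\item[(b)] The trigonometric system has one if and only if $R$ is not $E_6$, $E_7$ or $E_8$.
\item[(c)] The elliptic system has one if and only if $r=1$. For $r\ge2$ there is none even on a dense open invariant subset of $M$.
\end{itemize}
\end{theorem}

To describe the origin of these structures, we recall the Poisson pair of \cite{BFMOP}. Identify $T^*\gl$ with the space of pairs $(A,B)$ of real matrices, and covectors with pairs $(\xi,\eta)$, by means of the trace form. The canonical bracket and the transpose of the recursion operator are
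\begin{equation}
\label{pair}
\{F_1,F_2\}_0=\tr(\eta_1\xi_2-\eta_2\xi_1)\ ,\qquad N^*(\xi,\eta)=(\xi A+[\eta,B],A\eta)\ ,
\end{equation}
where $dF_i=(\xi_i,\eta_i)$. The Poisson tensors $P_s=N^sP_0$, $s\ge0$, are pairwise compatible and invariant under simultaneous conjugation. Let $\CM$ be the set of pairs $(A,B)$ such that $A$ has distinct real eigenvalues, together with a numbering $\ell_1,\dots,\ell_n$ of these eigenvalues. It consists of $n!$ copies of an open subset of $T^*\gl$.

\begin{theorem}
\label{origin}
Consider a rational or hyperbolic system, or a trigonometric system not of type $E$. Let $s\ge0$, with $s$ even in the trigonometric case of type $D$. There is a conjugation-invariant submersion $\pi$, independent of $s$, from an open subset of $\CM$ onto a dense open subset of $M$, such that:
\begin{itemize}
\item $H\circ\pi$ is a function of the eigenvalues of $A$;
\item $P_s$ projects along $\pi$, and its projection, still called $P_s$, extends to a real-analytic Poisson tensor on the whole of $M$;
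\item $P_0$ is the canonical tensor, and $P_s$ is a bi-Hamiltonian structure for $H$ if $s\ge1$.
\end{itemize}
Moreover, $P_0+P_2$ is invertible on $M$, and $P_0\,dH=(P_0+P_2)\,dK$ for an analytic function $K$ on $M$.
\end{theorem}

We end the section with the normal form on which both obstructions rest. It is essentially contained in \cite{Brouzet,Fernandes,Bog}.

\begin{lemma}
\label{normal}
Let $T$ be the quotient of $V$ by a lattice of rank $n$, and let $\CB\subset V$ be open. On $T\times\CB$ take $\omega=\la d\theta\wedge da\ra$ and $H=h(a)$, with $\det h''\neq0$. If $P$ is a Poisson tensor compatible with $P_0$ and preserved by $X_H$, then in the coordinates $(\theta,a)$
$$
N=\begin{pmatrix}L^T&*\\0&L\end{pmatrix},\qquad L=L(a)\ .
$$
The operator $L$ is self-adjoint with respect to $h''$, and the product $X\circ Y:=(\del_XL)Y$ satisfies
\begin{equation}
\label{circ}
X\circ Y=Y\circ X\ ,\qquad (LX)\circ Y=X\circ(LY)\ .
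\end{equation}
Where $\tr N,\dots,\tr N^n$ are independent, the minimal polynomial of $L$ has degree $n$.
\end{lemma}
\pf Expand the closed invariant form $\omega'=\omega(N\cdot,\cdot)$ in a Fourier series in $\theta$. On the coefficient of $e^{i\la\sigma,\theta\ra}$ the Lie derivative along $X_H$ acts as $i\la\sigma,\nabla h\ra$ plus the nilpotent derivation $d\theta\mapsto h''da$, $da\mapsto0$. For $\sigma\ne0$ this operator is invertible on a dense subset of $\CB$. Hence
$$
\omega'=\sum L_{ij}\,d\theta_i\wedge da_j+\frac12\sum u_{ij}\,d\theta_i\wedge d\theta_j+\frac12\sum u'_{ij}\,da_i\wedge da_j
$$
with coefficients depending only on $a$. Its Lie derivative is $\sum L_{ij}h''_{ik}\,da_k\wedge da_j+\sum u_{ij}h''_{ik}\,da_k\wedge d\theta_j$, so $u=0$ and $h''L$ is symmetric. This gives the form of $N$. The first identity in (\ref{circ}) follows from $d\omega'=0$. Since $N$ projects to $L$, the torsion of $L$ vanishes, and by the first identity this torsion is $(LX)\circ Y-X\circ(LY)$. The last claim follows from $d\,\tr N^j=2j\,\tr(L^{j-1}dL)$.
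\endpf

\section{The first projection}

For $(A,B)\in\CM$, let $\mu_1,\dots,\mu_n$ be the diagonal entries of $B$ in an eigenvector basis of $A$. The invariants used in \cite{BFMOP} are
\begin{equation}
\label{IJ}
I_j=\frac1j\tr A^j=\frac1j\sum_i\ell_i^j\ ,\qquad J_j=\tr(A^{j-1}B)=\sum_i\mu_i\ell_i^{j-1}\ .
\end{equation}
The next statement is the computation of their brackets in \cite{BFMOP,BT}, in the form that we need.

\begin{prop}
\label{first}
The map $(\mu,\ell)$ is an invariant submersion of $\CM$ onto the subset of $\RR^{2n}$ where the $\ell_i$ are distinct, and for all $s\ge0$
\begin{equation}
\label{DN}
\{\ell_i,\ell_j\}_s=\{\mu_i,\mu_j\}_s=0\ ,\qquad \{\mu_i,\ell_j\}_s=\ell_i^s\,\delta_{ij}\ .
\end{equation}
\end{prop}
\pf By invariance we can take $A$ diagonal. Then $d\ell_i=(E_{ii},0)$ and $d\mu_i=(\xi_i,E_{ii})$. The matrix $\xi_i$ has zero diagonal, since a diagonal variation of $A$ does not change $\mu_i$. By (\ref{pair}) and induction, $(N^*)^sd\ell_i=(\ell_i^sE_{ii},0)$ and $(N^*)^sd\mu_i=(\xi_i',\ell_i^sE_{ii})$, where $\xi_i'$ again has zero diagonal. Inserting these covectors in the canonical bracket gives (\ref{DN}).
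\endpf

\section{Action-angle variables}

For the unbounded motions we adapt the scattering argument of Moser \cite{Moser}. Explicit versions of the following map are known in types $A$ and $BC$ \cite{R1,Pusztai}.

\begin{prop}
\label{scatt}
In the rational and hyperbolic cases every trajectory satisfies $x(t)=\theta+t\lambda+o(1)$ as $t\to+\infty$. The map $(\theta,\lambda):M\to V\times C$ is an analytic diffeomorphism, $\omega=\la d\theta\wedge d\lambda\ra$, and $H=\frac12|\lambda|^2$.
\end{prop}
\pf By conservation of energy the flow is complete and $p$ is bounded. The force $\Phi(x)=\sum_{\alpha>0}g_\alpha|v'(\alpha(x))|\alpha$ has positive components along the simple roots, so $p$ has a limit $\lambda\in\overline C$.

Suppose that $R'=\{\alpha>0\mid\alpha(\lambda)=0\}$ is not empty. It is the positive system of a root subsystem, so the sum $u$ of its elements satisfies $\alpha(u)>0$ for $\alpha\in R'$. For $y=\la u,x\ra$ we have $\dot y\to0$ and
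$$
\ddot y=\sum_{\alpha\in R'}g_\alpha\,\alpha(u)\,|v'(\alpha(x))|+O(t^{-3})\ .
$$
Thus $\dot y\le O(t^{-2})$, and $y$ is bounded above. Then $\alpha(x)$ is bounded for all $\alpha\in R'$, so $\ddot y$ eventually exceeds a positive constant, which is absurd.

Hence $\lambda\in C$, $\Phi(x(t))=O(t^{-3})$, and for some $\theta$
$$
x(t)=\theta+t\lambda+\int_t^\infty(t'-t)\,\Phi(x(t'))\,dt'\ .
$$
Conversely, let $(\theta,\lambda)$ vary in a small complex neighbourhood of a point of $V\times C$. Along bounded perturbations of $\theta+t\lambda$ we have $\Phi=O(t^{-3})$ and $\nabla\Phi=O(t^{-4})$, so for $t\ge t_0$, with $t_0$ large, the right-hand side is a contraction. There is thus a unique solution. It is holomorphic in $(\theta,\lambda)$, and $x-\theta-t\lambda=O(t^{-1})$, $p-\lambda=O(t^{-2})$, together with their derivatives in $(\theta,\lambda)$. Therefore the form $\la dx\wedge dp\ra$, which does not depend on $t$, equals its limit $\la d\theta\wedge d\lambda\ra$. Flowing back to $t=0$ we obtain an analytic symplectic bijection $V\times C\to M$.
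\endpf

In the trigonometric case define $k_\alpha>0$ and $\rho\in C$ by
$$
g_\alpha=\frac12|\alpha|^2k_\alpha(k_\alpha+2k_{2\alpha})\ ,\qquad \rho=\frac12\sum_{\alpha>0}k_\alpha\alpha\ ,
$$
where $k_{2\alpha}=g_{2\alpha}=0$ if $2\alpha\notin R$. Assume for now that $R$ spans $V$. Let $Q^\vee$ be the coroot lattice, $T=V/2\pi Q^\vee$, and let $m_\gamma(x)=\sum_{\sigma\in W\gamma}e^{i\la\sigma,x\ra}$ for a dominant weight $\gamma$. The orbit sums of the fundamental weights form a map $m=(m_1,\dots,m_r)$, which identifies the quotient of the complexified torus by $W$ with $\CC^r$. In particular, $m$ is injective and has nonzero Jacobian on $\CA$.

We will use the following facts from the theory of Heckman, Opdam and Cherednik; see \cite[Part I]{HS} and \cite{Opdam}, with multiplicities $k_\alpha/\hbar$. For $\hbar>0$ put $\psi_0=\prod_{\alpha>0}|\sin(\alpha(x)/2)|^{k_\alpha/\hbar}$. The Cherednik operators, multiplied by $\hbar$ and conjugated by $\psi_0$, are
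$$
Y_\xi=-i\hbar\del_\xi-\sum_{\alpha>0}\frac{k_\alpha\,\alpha(\xi)}{1-e^{-i\alpha(x)}}\,s_\alpha\ ,\qquad \xi\in V\ ,
$$
where $s_\alpha$ is the reflection. They commute and are formally symmetric.
\begin{itemize}
\item For $f\in\RR[V]^W$, the operator $f(Y)$ acts on $W$-invariant functions as a formally symmetric differential operator $\hat f$, and $f\mapsto\hat f$ is an algebra homomorphism. For $f(\lambda)=\frac12|\lambda|^2$,
\begin{equation}
\label{schr}
\hat f=-\frac{\hbar^2}2\Delta+\sum_{\alpha>0}\Big(g_\alpha-\frac\hbar2k_\alpha|\alpha|^2\Big)v(\alpha(x))\ .
\end{equation}
\item There is an orthogonal basis $\psi_\gamma$ of $L^2(\CA)$, indexed by the dominant weights, such that $\hat f\psi_\gamma=f(\rho+\hbar\gamma)\psi_\gamma$. The quotient $\psi_\gamma/\psi_0$ is $m_\gamma$ plus a combination of the $m_{\gamma'}$ with $\gamma'<\gamma$ in the dominance order.
\end{itemize}
The operator $\hat f$ is a polynomial in $\hbar$ and $-i\hbar\del$. Replacing $-i\hbar\del$ with $p$ and setting $\hbar=0$ gives its symbol $F_f$, a real function on $M$. The map $f\mapsto F_f$ is an algebra homomorphism, and the $F_f$ are in involution. If $f$ is homogeneous, $F_f$ is a homogeneous polynomial of the same degree in $p$ and the $k_\alpha$, with coefficients analytic on $\CA$, and it reduces to $f(p)$ for $k=0$.

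\begin{prop}
\label{toric}
In the trigonometric case, with $R$ spanning $V$, there are an analytic diffeomorphism $z:M\to\CC^r$ and a basis $w_1,\dots,w_r$ of $V$ generating the cone $\overline C$ such that, with $z_j=\sqrt{2a_j}\,e^{i\varphi_j}$,
$$
\omega=\sum_jd\varphi_j\wedge da_j\ ,\qquad F_f=f(\lambda)\ ,\qquad \lambda=\rho+\sum_ja_jw_j\ .
$$
In particular $H=\frac12|\lambda|^2$. The map $\lambda$ is the moment map of an action of $T$. On every orbit $m(x)$ is a trigonometric polynomial, with frequencies in a finite set $S$ that depends only on $R$.
\end{prop}
\pf {\em Step 1: the map $\lambda$.} Let ${\bf f}=(f_1,\dots,f_r)$ be homogeneous generators of $\RR[V]^W$ and ${\bf F}=(F_{f_1},\dots,F_{f_r})$. Fix $(x,p)\in M$, and let $\delta$ be the distance from $c={\bf F}(x,p)$ to the closed set ${\bf f}(\rho+\overline C)$. The invariant $f=|{\bf f}-c|^2-\delta^2$ is nonnegative on $\rho+\overline C$. Expanding in the basis $\psi_\gamma$, we get $(\hat f\psi,\psi)\ge0$ for all $\psi\in C_c^\infty(\CA)$. Take
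$$
\psi(y)=\hbar^{-r/4}\phi\big((y-x)/\sqrt\hbar\big)\,e^{i\la p,y\ra/\hbar}\ ,
$$
where $\phi$ is a test function of norm one. As $\hbar\to0$ we obtain $0\le F_f(x,p)=-\delta^2$. Thus ${\bf F}(M)\subset{\bf f}(\rho+\overline C)$.

The restriction of ${\bf f}$ to $C$ is an analytic diffeomorphism onto an open set, and $\rho+\overline C\subset C$. Hence ${\bf F}={\bf f}(\lambda)$ for an analytic map $\lambda:M\to\rho+\overline C$, whose components are in involution. Since $H=\frac12|\lambda|^2$ is proper, $\lambda$ is proper and its flows are complete. By homogeneity,
\begin{equation}
\label{asym}
\lim_{t\to+\infty}\lambda(x,tp)/t=p\qquad\mbox{for }p\in C\ ,
\end{equation}
and $\del{\bf F}/\del p$ is invertible at $(x,tp)$ for large $t$. So $\lambda$ has rank $r$ on a dense set.

{\em Step 2: periodicity.} Let $\varpi$ be a fundamental weight, and define $\varpi^*$ by $\overline{m_\varpi}=m_{\varpi^*}$. If $\psi_{\gamma+\sigma}$ occurs in the expansion of $m_\varpi\psi_\gamma$, then $\sigma\le\varpi$ by triangularity. By orthogonality $\psi_\gamma$ occurs in $m_{\varpi^*}\psi_{\gamma+\sigma}$, so also $\sigma\ge-\varpi^*$. Therefore $\sigma$ lies in a finite $W$-stable set $S$ of weights which depends only on $R$. For $f\in\RR[V]^W$ write
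$$
\prod_{\sigma\in S}\big(t-t_\sigma(\lambda)\big)=\sum_jt^jq_j(\lambda,\hbar)\ ,\qquad
t_\sigma(\lambda)=\frac{f(\lambda+\hbar\sigma)-f(\lambda)}{\hbar}\ .
$$
The $q_j$ are polynomials in $(\lambda,\hbar)$, and they are $W$-invariant in $\lambda$. Put ${\cal D}=\hbar^{-1}[\hat f,\cdot\,]$. If $m_\varpi\psi_\gamma=\sum_\sigma c_\sigma\psi_{\gamma+\sigma}$, then
$$
{\cal D}^j(m_\varpi)\,\psi_\gamma=\sum_\sigma c_\sigma\,t_\sigma(\rho+\hbar\gamma)^j\,\psi_{\gamma+\sigma}\ .
$$
Hence the differential operator $\sum_j{\cal D}^j(m_\varpi)\,\hat q_j$ annihilates every $\psi_\gamma$, that is, every product of $\psi_0$ with a polynomial in $m_1,\dots,m_r$. So it is zero, for all $\hbar>0$. On symbols ${\cal D}$ acts as $-iX_{F_f}$, and we obtain
$$
\prod_{\sigma\in S}\big(X_{F_f}-i\la\sigma,\nabla f(\lambda)\ra\big)\,m_\varpi=0\ .
$$
On a level set of $\lambda$ the field $X_{F_f}$ coincides with $X_{\la\xi,\lambda\ra}$, where $\xi=\nabla f(\lambda)$. Since $\lambda\in C$, every $\xi\in V$ arises in this way. So along the flow of $\la\xi,\lambda\ra$ the bounded function $m_\varpi$ is a linear combination of the $e^{it\la\sigma,\xi\ra}$, $\sigma\in S$. If $\xi\in Q^\vee$, the time-$2\pi$ map therefore preserves $m$, and hence $x$. It commutes with the flow of $H$, so it also preserves $p=\dot x$. Thus $\lambda$ generates an action of $T$. Taking $\xi$ generic gives the claim on the frequencies.

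{\em Step 3: the coordinates.} The function $H$ is proper and strictly convex on $\CA\times V$. Its unique minimum point $o$ is fixed by $T$. By the analytic equivariant Darboux theorem, there are coordinates $z_j$ near $o$ with $\omega=\sum d\varphi_j\wedge da_j$ and $\lambda=\lambda(o)+\sum a_jw_j$. The weights $w_j$ are independent, since $\lambda$ has generic rank $r$.

Let $\beta$ be the $T$-average of $\la p,dx\ra$, so that $d\beta=-\omega$. Near $o$ we have $\beta=\sum a_jd\varphi_j+dG$, where $G$ is invariant and hence a convergent power series in $a$. Subtracting from $\beta$ the differential of a linear function of $\lambda$, we can assume $G=O(|a|^2)$. Then $\sum a_j\del_j\tilde G-\tilde G=G$ has a convergent solution $\tilde G(a)$. After replacing $\varphi_j$ with $\varphi_j+\del_j\tilde G$, we have $\beta=\sum a_jd\varphi_j$ near $o$.

The vector field $Z$ on $M$ defined by $i_Zd\beta=\beta$ equals $\sum a_j\,\del/\del a_j$ near $o$. Thus $Z\lambda=\lambda-\lambda(o)$ near $o$, and everywhere by analyticity. Since $\lambda$ is proper, $Z$ is complete. Along its backward trajectories $H$ tends to its minimum, so they all converge to $o$. Consequently the chart extends to an analytic diffeomorphism $M\to\CC^r$ which intertwines the flow of $Z$ with $z\mapsto e^{t/2}z$. The formulas for $\omega$ and $\lambda-\lambda(o)$ persist by analyticity.

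{\em Step 4: the image.} The cone generated by the $w_j$ is contained in $\overline C$, because $\lambda(M)\subset\rho+\overline C$, and it contains $C$ by (\ref{asym}). Finally, the operator (\ref{schr}) has the eigenvalue $\frac12|\rho|^2$ on $\psi_0$. At a maximum point of $\psi_0$ we have $\Delta\psi_0\le0$, so the potential in (\ref{schr}) is at most $\frac12|\rho|^2$ there. Letting $\hbar\to0$ gives $|\lambda(o)|\le|\rho|$. As $\lambda(o)\in\rho+\overline C$ and $\la\rho,\overline C\ra\ge0$, we conclude that $\lambda(o)=\rho$.
\endpf

Let $w_j^*$ be the basis dual to $w_j$, so that the $w_j^*$ are positive multiples of the simple roots. Put $\theta=\sum\varphi_jw_j^*$ and $\nu=\lambda-\rho$. On the dense open set $M^\circ=\{z_1\cdots z_r\ne0\}$ the variable $\nu$ ranges over $C$, the variable $\theta$ ranges over the quotient of $V$ by a lattice, and
\begin{equation}
\label{aa}
\omega=\la d\theta\wedge d\nu\ra\ ,\qquad H=\frac12|\nu+\rho|^2\ .
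\end{equation}
In the $n$-particle case $M$ is the product of $\CC^{n-1}$ with the cotangent bundle of a circle, on which the centre of mass moves freely. We add the components of $x$ and $p$ along $(1,\dots,1)$ to $\theta$ and $\nu$ respectively, and (\ref{aa}) still holds. It also holds in the rational and hyperbolic cases, with $\rho=0$, $M^\circ=M$ and $\theta\in V$.

\begin{rem}
The value $\frac12|\rho|^2$ of the minimum energy was known; see \cite{CS}.
\end{rem}

\section{The second projection}

Choose an orthonormal basis $e_i$ of $V$ and numbers $\kappa_i>0$. We define $\pi$ by composing the map of Proposition \ref{first} with
\begin{equation}
\label{pi}
\nu=\sum_i\frac{\ell_i}{\kappa_i}\,e_i\ ,\qquad \theta=\sum_i\kappa_i\mu_i\,e_i\ ,
\end{equation}
on the open subset of $\CM$ where $\nu\in C$. For every choice this gives compatible brackets on $M^\circ$. In the trigonometric case the choice has to be made so that they extend to $M$.

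\begin{lemma}
\label{basis}
If $R$ is not of type $E$, one can choose $e_i$ and $\kappa_i$ so that every wall of $C$ has an equation of the form $\ell_i=\ell_{i+1}$ or $\ell_n=0$, except for one wall $\ell_{n-1}=-\ell_n$ in type $D$.
\end{lemma}
\pf In the $n$-particle case and in type $D$, take the standard basis and $\kappa_i=1$. In the other cases $n=r$ and the Dynkin diagram is a chain $\alpha_1,\dots,\alpha_n$. Apply the Gram-Schmidt process to $\alpha_n,\dots,\alpha_1$, obtaining $e_n,\dots,e_1$. Since $\alpha_i$ is orthogonal to $\alpha_{i+2},\dots,\alpha_n$ and $\la\alpha_i,\alpha_{i+1}\ra<0$, we have $\alpha_n=b_ne_n$ and $\alpha_i=b_ie_i-c_ie_{i+1}$ with $b_i,c_i>0$. It suffices to choose $\kappa_{i+1}/\kappa_i=c_i/b_i$.
\endpf

\noindent{\bf Proof of Theorem \ref{origin}.} In the trigonometric case we use Lemma \ref{basis}; in the other two cases any choice will do. The map $\pi$ is an invariant submersion onto the dense open subset of $M^\circ$ where the $\ell_i$ are distinct, and $H\circ\pi$ depends only on $\ell$. By Proposition \ref{first}, $P_s$ projects to the bracket (\ref{DN}). This bracket is well defined on all of $M^\circ$, being invariant under translations of $\theta$. For the same reason it is preserved by the flow of $H$. For $s=0$ it is the canonical one, by (\ref{aa}). Its recursion operator $N_s$ satisfies $\omega(N_s\cdot,\cdot)=\sum\ell_i^s\,d\mu_i\wedge d\ell_i=-d\beta_s$, where
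$$
\beta_s=\frac1{s+1}\sum_i\ell_i^{s+1}d\mu_i=\la u(\nu),d\theta\ra\ ,\qquad u(\nu)=\frac1{s+1}\sum_i\frac{\ell_i^{s+1}}{\kappa_i}\,e_i\ .
$$

Let us show that in the trigonometric case $\beta_s$ is analytic on $M$. Apart from an analytic centre-of-mass term, $\beta_s=\sum_j\la u(\nu),w_j^*\ra\,d\varphi_j$. The vector $w_j^*$ is normal to the wall $a_j=0$. If this wall is $\ell_i=\pm\ell_{i+1}$, then $w_j^*$ is proportional to $\kappa_ie_i\mp\kappa_{i+1}e_{i+1}$, and so $\la u,w_j^*\ra$ is proportional to $\ell_i^{s+1}\mp\ell_{i+1}^{s+1}$. If the wall is $\ell_n=0$, then $\la u,w_j^*\ra$ is proportional to $\ell_n^{s+1}$. Recall that $s$ is even when the lower sign occurs. In every case, therefore, $\la u,w_j^*\ra$ is $a_j$ times a polynomial in $\nu$. Since $a_jd\varphi_j=\frac12\,\mathrm{Im}(\bar z_jdz_j)$ is analytic, so is $\beta_s$.

Thus $N_s$ and $P_s=N_sP_0$ extend analytically to $M$. The Jacobi identity, the compatibility and the invariance hold by continuity. For $s\ge1$ the functions $\tr N_s^j=2\sum_i\ell_i^{sj}$, $1\le j\le n$, are independent on a dense open set. Finally, $I+N_2$ has the eigenvalues $1+\ell_i^2>0$. With $\nu_i=\la\nu,e_i\ra$ and $\rho_i=\la\rho,e_i\ra$, the function
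$$
K=\sum_i\int_0^{\nu_i}\frac{t+\rho_i}{1+\kappa_i^2t^2}\,dt
$$
satisfies $(I+N_2^*)\,dK=dH$.
\endpf

\begin{rem}
In the rational $n$-particle case take the standard basis and $\kappa_i=1$. Let ${\cal L}$ be Moser's Lax matrix and ${\cal X}=\mathrm{diag}(x_1,\dots,x_n)$. Along the flow, $\tr{\cal L}^j$ and $\tr({\cal L}^{j-1}{\cal X})-t\,\tr{\cal L}^j$ are constant. Letting $t\to+\infty$ shows that they equal $\sum\lambda_i^j$ and $\sum\theta_i\lambda_i^{j-1}$. By (\ref{IJ}), $\pi$ is then given by the functions $(I,J)$ of \cite{BFMOP}, and $P_1$ is the Magri-Marsico tensor.
\end{rem}

\section{The trigonometric systems of type $E$}

The basis of Lemma \ref{basis} may look like an artefact of the construction. We now show that every bi-Hamiltonian structure produces a basis of this kind.

\begin{prop}
\label{support}
If the trigonometric system has a bi-Hamiltonian structure on $M$, then there is an orthonormal basis of $V$ in which every simple root has at most two nonzero coordinates.
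\end{prop}
\pf We apply Lemma \ref{normal} on $M^\circ$, where $h''=I$. The operator $L(\nu)$, $\nu\in C$, is symmetric, and $\la X\circ Y,Z\ra$ is totally symmetric. So the second identity in (\ref{circ}) says that $L$ commutes with all its first derivatives.

Let $U\subset C$ be the dense open set where the traces are independent. On $U$ the eigenvalues $l_i$ of $L$ are simple, and the commutation property implies that the unit eigenvectors $e_i$ are locally constant. By the symmetry of $\circ$, each $l_i$ locally depends only on $\la\nu,e_i\ra$, and $l_i'\ne0$ by independence. In the basis $e_i$ we thus have
$$
X\circ Y=\sum_il_i'X_iY_i\,e_i\ ,\qquad Q(X,Y,Z):=(\del_X\del_YL)Z=\sum_il_i''X_iY_iZ_i\,e_i\ .
$$
Hence the identity
\begin{equation}
\label{Q}
Q(X,Y\circ Y',Z)=Q(X\circ Y,Y',Z)
\end{equation}
holds on $U$, and by continuity on $C$.

We claim that the eigendirections are the same on all components of $U$. Fix $y\in U$, put $e=e_i(y)$ and $c=l_i'(y)\ne0$, and define a field $G$ of endomorphisms on $C$ by $GZ=e\circ Z-c\la e,Z\ra e$. Then $G(y)=0$. If $X\perp e$, we have $X\circ e=GX$ and $ce=e\circ e-Ge$, so (\ref{Q}) gives
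$$
c\,(\del_XG)Z=c\,Q(X,e,Z)=Q(GX,e,Z)-Q(X,Ge,Z)\ .
$$
This is a homogeneous linear differential equation for $G$ along every line orthogonal to $e$. Therefore $G=0$ on the convex set $(y+e^\perp)\cap C$. If two such sets, with data $(y,e,c)$ and $(y',e',c')$, have a common point, then at this point
$$
c\la e,e'\ra e=e\circ e'=c'\la e,e'\ra e'\ ,
$$
so $e$ and $e'$ are parallel or orthogonal.

Now let $y,y'\in U$ lie in a ball whose fourfold enlargement is contained in $C$, and let $e'$ be a unit eigenvector at $y'$. If $e'$ were not parallel to any $e_i(y)$, we would have $0<|\la e,e'\ra|\le1/\sqrt2$ for some $e=e_i(y)$. The hyperplanes $y+e^\perp$ and $y'+e'^\perp$ would then meet within distance $\sqrt2\,|y-y'|$ of $y$, hence in $C$, a contradiction. Since $U$ is dense and $C$ is connected, the claim follows. Thus, in a fixed orthonormal basis,
$$
L=\mathrm{diag}\big(l_1(\nu_1),\dots,l_n(\nu_n)\big)\qquad\mbox{on }C\ ,
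$$
and no $l_i$ is constant on an interval.

Let $\alpha$ be a simple root, with coordinates $\alpha_i$ in this basis, and let $z\in M$ be a point such that $\nu(z)$ is interior to the wall $\alpha=0$. Write $X_\xi$ for the Hamiltonian field of $\la\xi,\nu\ra$. By Proposition \ref{toric}, $X_\xi(z)=0$ exactly when $\xi\in\RR\alpha$. On $M^\circ$ we have $NX_\alpha=X_{L\alpha}$, and the left-hand side tends to zero as we approach $z$. Moreover $L$ stays bounded, since it is symmetric and its eigenvalues are eigenvalues of $N$. So the component of $L\alpha$ orthogonal to $\alpha$ tends to zero, that is,
\begin{equation}
\label{wall}
\big(l_i(\nu_i)-l_j(\nu_j)\big)\,\alpha_i\alpha_j\longrightarrow0\qquad\mbox{for all }i,j\ .
\end{equation}
Suppose that $\alpha_i$, $\alpha_j$ and a third coordinate of $\alpha$ are nonzero. Then $\nu_i$ and $\nu_j$ are independent on the wall, and (\ref{wall}) gives $l_i(\nu_i)=l_j(\nu_j)$ on an open subset of the $(\nu_i,\nu_j)$-plane. This makes $l_i$ constant on an interval, which is impossible.
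\endpf

\noindent{\bf Proof of Theorem \ref{main}(a,b).} Existence is given by Theorem \ref{origin}. Suppose that $R$ is of type $E$ and that a basis as in Proposition \ref{support} exists. The simple root at the branch node has three mutually orthogonal neighbours. Its support has at most two elements and meets the support of each neighbour. Hence two neighbours $\alpha$, $\alpha'$ have intersecting supports. Being orthogonal, they have the same support $\{i,j\}$, with $i\ne j$, and they span the plane of $e_i,e_j$.

In type $E$ only one neighbour of the branch node is an end of the diagram. So we can assume that there is a simple root $\alpha''\ne\alpha$ with $\la\alpha'',\alpha\ra\neq0$ and $\la\alpha'',\alpha'\ra=0$. Its projection on the plane of $e_i,e_j$ is a nonzero multiple of $\alpha$, which already has two nonzero coordinates. Thus $\alpha''$ is proportional to $\alpha$, a contradiction.
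\endpf

\begin{rem}
\label{shift}
The shift by $\rho$ cannot be avoided. In the trigonometric $n$-particle case, suppose that the eigenvalues of $N$ were the $\lambda_i$, as they are for the Magri-Marsico structure. Then the basis found above would be the standard one, and (\ref{wall}) would give $\lambda_i=\lambda_{i+1}$ on the $i$-th wall. But $\lambda_i-\lambda_{i+1}=\sqrt g$ there.
\end{rem}

\section{The elliptic systems}

We first turn the Brouzet-Fernandes condition into a pointwise identity for the derivatives of $h$.

\begin{lemma}
\label{fourth}
In the setting of Lemma \ref{normal}, let $h''$ be positive definite, and define $\Gamma_X\in V$ by $h''(\Gamma_X,\cdot)=h'''(X,X,\cdot)$. If $X$ and $Y$ are eigenvectors of $L(a)$ with different eigenvalues, then at the point $a$
$$
{\cal T}(X,Y):=h''''(X,X,Y,Y)-h''(\Gamma_X,\Gamma_Y)=0\ .
$$
\end{lemma}
\pf Near $a$ there is a smooth $h''$-orthogonal splitting $V=V_1\oplus V_2$ into $L$-invariant subbundles with disjoint spectra, such that $X\in V_1$ and $Y\in V_2$. By (\ref{circ}), $V_1\circ V_2=0$. So $\del_{X'}(LY')=L\,\del_{X'}Y'$ for sections $X'$ of $V_1$ and $Y'$ of $V_2$. The $V_1$-component of $\del_{X'}Y'$ is thus a tensorial map $V_2\to V_1$ commuting with $L$, and it must vanish. Hence $\del_{X'}Y'\in V_2$, and likewise $\del_{Y'}X'\in V_1$.

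Extend $Y$ to a section of $V_2$. Since $V_1$ is constant along the integral curves of $Y$, we can extend $X$ to a section of $V_1$ with $\del_YX=0$. Differentiating $h''(X,Y')=0$ along $X$ shows that $\del_XX+\Gamma_X$ is orthogonal to $V_2$. It is therefore a section of $V_1$, and so is its derivative along $Y$. Also $\del_Y\del_XX=\del_{[Y,X]}X\in V_1$, because $[Y,X]=-\del_XY\in V_2$. Consequently $\del_Y\Gamma_X\in V_1$. Differentiating the definition of $\Gamma_X$ along $Y$ and evaluating on $Y$, we obtain $h'''(Y,\Gamma_X,Y)=h''''(X,X,Y,Y)$.
\endpf

Next we compute $h$ at high energy. The map $p\mapsto\eps p$ carries the system with couplings $g_\alpha$ to the one with couplings $\eps^2g_\alpha$, up to constant factors in $H$ and $P_0$. We can therefore work with $\eps^2g_\alpha$, for $\eps>0$ as small as we like. Perturbation theory around free motion does not apply directly, because real trajectories come close to the poles of the potential. We will perturb the trigonometric system instead.

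We need the integrability of the elliptic systems in the following form \cite[Section 3]{EFMV}. If $R$ spans $V$, there are $W$-invariant first integrals $F_1,\dots,F_r$ in involution. They are polynomial in $(p,\eps)$, periodic in $x$ under $2\pi Q^\vee$, and holomorphic in $x$ outside a locally finite union of hyperplanes $\alpha(x)=\mbox{const}$. For $\eps=0$ they reduce to $f_1(p),\dots,f_r(p)$.

\begin{prop}
\label{expansion}
Let $R$ span $V$ and let $\lambda_0\in C$. There is a ball $\CB$ around $\lambda_0$ such that, for small $\eps>0$, the elliptic system with couplings $\eps^2g_\alpha$ has a family of real Liouville tori with action variables $a\in\CB$, on which $H$ equals
\begin{equation}
\label{h}
h(a)=\frac12|a|^2+(\mbox{affine in }a)+\eps^4\sum_{\alpha}\frac{c_\alpha}{\alpha(a)^2}+O(\eps^5)\ .
\end{equation}
Here $\alpha$ runs over the indivisible positive roots, the constants $c_\alpha$ are positive, and the estimate also holds for the derivatives in $a$.
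\end{prop}
\pf {\em Step 1: trigonometric variables.} The function $\wp(t)-\frac14\sin^{-2}(t/2)$ is even, periodic, and holomorphic near the real axis. Hence $H=H_0+\eps^2G(m(x))$, where $H_0$ is the trigonometric Hamiltonian and $G$ is holomorphic near $m(T)\subset\CC^r$.

Let $\lambda$ be the map of Proposition \ref{toric} for $H_0$, whose multiplicities are $\eps k_\alpha$, and fix a generic $x_0\in\CA$. Near $(x,p,\eps)=(x_0,\lambda_0,0)$ the map $\lambda={\bf f}^{-1}({\bf F})$ is real-analytic in all the variables, and $\lambda=p$ for $\eps=0$. Solve for $p=p(x,\lambda,\eps)$. The generating function $\la\lambda,x_0\ra+\int_{x_0}^x\la p,dx\ra$ gives local canonical coordinates $(\theta,\lambda)=(x,p)+O(\eps)$, analytic also in $\eps$. For $\eps>0$ the action of $T$ extends the inverse of this chart to a finite symplectic covering $\Psi_\eps:T\times\CB\to\lambda^{-1}(\CB)$, where $\CB$ is a small ball around $\lambda_0$. By Proposition \ref{toric},
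$$
\chi:=m\circ\Psi_\eps=\sum_{\sigma\in S}\chi_\sigma(\lambda,\eps)\,e^{i\la\sigma,\theta\ra}\ ,
$$
with $S$ independent of $\eps$. The coefficients are fixed linear combinations of the values of $\chi$ at finitely many points $\theta$ near $x_0$. So they are analytic at $\eps=0$, and $\chi=m(\theta)$ for $\eps=0$. It follows that
$$
\CH:=H\circ\Psi_\eps=\frac12|\lambda|^2+\eps^2G(\chi)
$$
is holomorphic on a connected complex neighbourhood $\Omega$ of $T\times\{\lambda_0\}\times\{0\}$ in the space of the variables $(\theta,\lambda,\eps)$. (Here and below $|\cdot|^2$ is extended bilinearly.)

{\em Step 2: the integrals.} Let $\Sigma\subset\Omega$ be the analytic hypersurface where $\chi$ is a critical value of $m$, or the image under $m$ of a pole of $H$ or of some $F_j$. For $\eps=0$ it is a union of hyperplanes $\alpha(\theta)=\mbox{const}$. On the connected set $\Omega\setminus\Sigma$ the equations
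\begin{equation}
\label{cont}
m(x)=\chi\ ,\qquad p=\frac{\del x}{\del\theta}\,\lambda
\end{equation}
define $(x,p)$ locally and holomorphically, up to the action of $W$. They are satisfied by $\Psi_\eps$, because $\dot\theta=\lambda$ and $\dot x=p$ along the flow of $H_0$. By analytic continuation the map (\ref{cont}) is symplectic for each $\eps$, and it pulls $H$ back to $\CH$. The pull-backs of the $F_j$ are thus holomorphic first integrals of $\CH$ on $\Omega\setminus\Sigma$, in involution, and equal to $f_j(\lambda)$ for $\eps=0$.

The flow of $\CH$ through a point $(\theta,\lambda_0,0)$ is $\theta+t\lambda_0$. It leaves $\Sigma$ for small $t\ne0$, since $\alpha(\lambda_0)\ne0$ for all roots. Composing $F_j$ with this flow extends it holomorphically to a neighbourhood of the point. After shrinking $\Omega$, the $F_j$ are holomorphic on all of $\Omega$.

{\em Step 3: the actions.} By the implicit function theorem, for small $\eps$ the level sets of the $F_j$ are Lagrangian graphs $\lambda=a+\nabla_\theta\CS(\theta,a,\eps)$, where $\CS=O(\eps)$ is holomorphic and periodic in $\theta$. Then $(\theta+\nabla_a\CS,a)$ are action-angle variables, and
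$$
\CH(\theta,a+\nabla_\theta\CS,\eps)=h(a,\eps)
$$
with $h$ holomorphic. For nonresonant real $a$, this equation determines the Taylor coefficients in $\eps$ of $\nabla_\theta\CS$ and $h$ uniquely, by recursion. Since $\CH$ is real for real arguments, so are $\nabla_\theta\CS$ and $h$. After shrinking $\CB$, we obtain through $\Psi_\eps$ the required real tori.

{\em Step 4: the expansion.} Fix a small $\eta\in C$. For small $\eps$ the shifted torus $\mathrm{Im}\,\theta=\eta$ avoids $\Sigma$, and near it (\ref{cont}) has a single-valued branch $(x,p)=(\theta,\lambda)+O(\eps)$. There the level sets are graphs $p=b+\nabla\CS'(x)$ over a neighbourhood of $\mathrm{Im}\,x=\eta$, with $\CS'=O(\eps)$ periodic. The form $\la p,dx\ra-\la\lambda,d\theta\ra$ is closed. Comparing its periods on different level sets, we see that $b-a$ depends only on $\eps$, and it is $O(\eps)$.

Put $v_\alpha(t)=g_\alpha\wp(t)+g_{2\alpha}\wp(2t)$ for indivisible $\alpha>0$. Then
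\begin{equation}
\label{HJ}
\frac12|b+\nabla\CS'|^2+\eps^2\sum_\alpha v_\alpha(\alpha(x))=h\ .
\end{equation}
Let $[\,\cdot\,]$ denote the mean over $\mathrm{Im}\,x=\eta$, and put $v_\alpha^0=v_\alpha-[v_\alpha]$. The orders $\eps$ and $\eps^2$ of (\ref{HJ}), at fixed $b$, give
$$
\nabla\CS'=-\eps^2\sum_\alpha\frac{v_\alpha^0(\alpha(x))}{\alpha(b)}\,\alpha+O(\eps^3)\ .
$$
Now take the mean of (\ref{HJ}). Products of terms belonging to non-proportional roots have zero mean, so
$$
h=\frac12|b|^2+\eps^2\sum_\alpha[v_\alpha]+\eps^4\sum_\alpha\frac{c_\alpha}{\alpha(b)^2}+O(\eps^5)\ ,\qquad
c_\alpha=\frac12|\alpha|^2\big[(v_\alpha^0)^2\big]\ .
$$
This proves (\ref{h}), and the Cauchy estimates control the derivatives. Finally, for $0<\mathrm{Im}\,t<2\pi\tau$ and $q=e^{-2\pi\tau}$,
$$
\wp(t)=\mbox{const}-\sum_{j\ge1}\frac{j}{1-q^j}\left(e^{ijt}+q^je^{-ijt}\right)\ .
$$
Thus all the Fourier coefficients of $v_\alpha^0$ with nonzero index are negative, and $c_\alpha>0$.
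\endpf

\noindent{\bf Proof of Theorem \ref{main}(c).} Suppose first that $R$ spans $V$. By (\ref{h}), $h''=I+O(\eps^4)$ and $h'''=O(\eps^4)$. Hence, uniformly for unit vectors $X,Y$ and for $a$ near $\lambda_0$,
\begin{equation}
\label{T}
{\cal T}(X,Y)=120\,\eps^4\sum_\alpha c_\alpha\frac{\alpha(X)^2\,\alpha(Y)^2}{\alpha(a)^6}+O(\eps^5)\ .
\end{equation}
The span of the roots with $\alpha(X)\ne0$ is stable under the reflections in these roots, and also under the reflections that fix $X$. It is therefore $W$-invariant, and equal to $V$ by irreducibility. So one of these roots has $\alpha(Y)\ne0$, and the sum in (\ref{T}) is positive. By compactness, for small $\eps$ we have ${\cal T}(X,Y)>0$ for all nonzero $X,Y$.

A dense open invariant subset of $M$ meets a nonresonant torus of our family. It then contains this torus, and a neighbourhood of it. If it carries a bi-Hamiltonian structure, Lemmas \ref{normal} and \ref{fourth} apply there. They show that $L$ is diagonalizable and has a single eigenvalue at every point. Its minimal polynomial must have degree $n$ somewhere, so $r=n=1$.

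In the $n$-particle case we add to $h$ the kinetic energy of the centre of mass. Then ${\cal T}(X,Y)$ depends only on the projections of $X$ and $Y$ on the span of $R$. Hence, of any two eigenvectors of $L$ with different eigenvalues, one is proportional to $(1,\dots,1)$. So $L$ has at most two distinct eigenvalues, which forces $n=2$ and again $r=1$.

Conversely, if $n=r=1$ we can take $P=HP_0$. For two particles, the system is the product of two systems with one degree of freedom, and we take the sum of their structures.
\endpf

\section{Example: $n=2$}

Consider two particles on the circle, with the trigonometric potential. Put $x_{12}=x_1-x_2$, $y=\frac12(x_1+x_2)$, $u=p_1+p_2$, and
$$
b=\sqrt{(p_1-p_2)^2+\frac{g}{\sin^2(x_{12}/2)}}\ .
$$
Then $\lambda_{1,2}=\frac12(u\pm b)$ and $\rho=\frac12\sqrt g\,(1,-1)$. As the coordinate of Proposition \ref{toric} we can take
$$
z=\sqrt{2a}\,e^{i\varphi}=\sqrt{\frac2{b+\sqrt g}}\left(b\cos\frac{x_{12}}2+i(p_1-p_2)\sin\frac{x_{12}}2\right),\qquad a=b-\sqrt g\ .
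$$
The angles are $\theta_{1,2}=y\pm\varphi$, and the eigenvalues of the recursion operator are $\nu_{1,2}=\frac12(u\pm a)$. The second Poisson structure is determined by
$$
\beta_1=\frac14(u^2+a^2)\,dy+\frac14\,u\ \mathrm{Im}(\bar z\,dz)\ ,
$$
which is analytic on the whole phase space. Using $\lambda_i$ instead of $\nu_i$ would add the term $\frac12\sqrt g\,u\,d\varphi$, whose differential is singular at the relative equilibria $z=0$, in agreement with Remark \ref{shift}.

\section{Final remarks}

The two obstructions are of a different nature. The trigonometric systems of type $E$ are bi-Hamiltonian on the dense invariant set $M^\circ$, by (\ref{pi}), and only the extension to $M$ fails. For the elliptic systems of rank at least two the failure occurs near single Liouville tori of high energy. We have not proved that it occurs near {\em every} Liouville torus. Notice also that Theorem \ref{main} concerns Poisson pairs on the phase space which contain the canonical tensor. It does not exclude constructions based on degenerate Poisson pencils on a larger space (see, e.g., \cite{Sokolov}).

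Two further problems are left open. Our proofs use the positivity of the couplings, so they do not classify the attractive systems, whose flows are incomplete. Moreover, the second projection is defined through the action-angle map, and closed formulas for the second bracket in the variables $(x,p)$ remain to be found in general.

\end{document}
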